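\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tn}{\overrightarrow{\nabla}}
\newcommand{\Ric}{\mathsf{Ric}}
\newcommand{\Sch}{\mathsf{P}}

\begin{document}
\title{Definite signature conformal holonomy:\\ full holonomy groups and closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Armstrong's classification of conformal holonomy in definite signature is local. We classify the full holonomy groups: a subgroup of the M\"obius group occurs if and only if it is a countable extension of a group on the local list. We then determine, up to finite index, the groups that occur on closed manifolds which are not conformally flat. The answer is explicit apart from factors $SO(m)\ltimes\R^m$, whose occurrence is shown to be equivalent to the existence of closed Ricci-flat manifolds of generic holonomy. The classification of full groups is shown not to extend to arbitrary signature.
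\end{abstract}

\tableofcontents

\section{Introduction}

A conformal manifold $M^n$ of definite signature carries a canonical connection $\tn$ on its Tractor bundle \cite{BEG}. Its holonomy group $H$, the \emph{conformal holonomy group}, lies in the M\"obius group $G=O^+(n+1,1)$ of Lorentz transformations preserving the time orientation. We write $H^0$ for the restricted holonomy group. Throughout, $n\geq3$, manifolds are smooth, connected and second countable, and subgroups of $G$ are taken up to conjugacy.

The local theory is due to S.~Armstrong \cite{Arm} and F.~Leitner \cite{Lei1}. It rests on a decomposition theorem, on metric cones, and on the theorem of A.J.~Di Scala and C.~Olmos \cite{DO} that no proper connected subgroup of $SO_0(k,1)$ acts irreducibly on $\R^{k,1}$. Recently M.~Hammerl \cite{Ham} proved a Berger criterion for conformal holonomy algebras, recovered the definite classification from it, and classified the Lorentzian and the irreducible algebras. In definite signature the outcome is the following list.

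By a \emph{Berger group of degree $m$} we mean one of these subgroups of $SO(m)$:
\[
SO(m),\ m\geq4;\quad SU(r),\ m=2r\geq6;\quad Sp(r),\ m=4r\geq4;\quad G_2,\ m=7;\quad Spin(7),\ m=8.
\]

\begin{defi}
Let $K_i$ denote Berger groups of degrees $m_i$. A subgroup of $G$ is \emph{admissible} if it is one of the following block diagonal products.
\begin{itemize}
\item[-] \emph{Elliptic:} $K_1\times\dots\times K_s$, with $s\geq0$, $m_i\geq5$ and $\sum m_i\leq n+1$.
\item[-] \emph{Hyperbolic:} $SO_0(k,1)\times K_1\times\dots\times K_s$, with $s\geq0$, $k\geq4$, $m_i\geq5$ and $k+\sum m_i\leq n+1$.
\item[-] \emph{Parabolic:} $\prod_{i\leq t}(K_i\ltimes\R^{m_i})\times\prod_{t<i\leq s}K_i\subset SO(n)\ltimes\R^n$, with $1\leq t\leq s$, $m_i\geq5$ for $i>t$, and $\sum m_i\leq n$.
\end{itemize}
\end{defi}

These are the possibilities for $H^0$. It is $H$, however, that decides which parallel Tractors exist on $M$, and the list says neither what $H$ can be nor which entries survive on closed manifolds. Several global structure results are known. Armstrong and Leitner \cite{AL} analysed the singular set of the decomposition, A.R.~Gover and Leitner \cite{Gov,GL} studied closed manifolds with parallel standard Tractors, and P.~Gauduchon \cite{Gau} treated closed Einstein--Weyl structures on compact manifolds. Our purpose is to determine the groups themselves.

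\begin{theo}[Full Classification]\label{full}
A subgroup $H\subset G$ is the conformal holonomy group of an $n$-manifold of definite signature if and only if it has an admissible normal subgroup of countable index.
\end{theo}

That subgroup is unique, and is $H^0$. No closedness or finite generation is required of $H$. Closed manifolds are far more rigid. Let $Q(H^0)$ be the normaliser of $H^0$ in $G$, divided by $H^0$.

\begin{theo}[Closed Classification]\label{closed}
Let $H$ be as in Theorem \ref{full}, with $H^0$ non-trivial. Some finite index subgroup of $H$ is the conformal holonomy group of a closed $n$-manifold if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $H/H^0$ is finitely generated, and $H^0$ is either $SO_0(k,1)$, or $SO_0(k,1)\times K$ with $K$ a Berger group of degree exactly $n+1-k$.
\item[(ii)] $H^0$ is a single Berger group, and $H/H^0$ is a cocompact lattice in $Q(H^0)$.
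\item[(iii)] $H^0=\prod_i(K_i\ltimes\R^{m_i})$, each $K_i$ is the Riemannian holonomy group of a closed simply connected Ricci-flat manifold, and $H$ contains $H^0\times\Z^d$ with finite index. Here $d=n-\sum m_i$, and $\Z^d$ is a lattice of translations of the remaining factor $\R^d$.
\end{enumerate}
In case (i), $H$ itself occurs, except possibly when $k=n$ is even and $H$ reverses the vector fixed by $H^0$. In case (ii), $H$ itself occurs whenever $H/H^0$ is torsion-free.
\end{theo}

For example, $SO_0(4,1)\times SO(5)$ is a restricted holonomy group for every $n\geq8$, but on closed manifolds only for $n=8$. On the other hand, for $n\geq5$ the group $SO_0(4,1)\times\Delta$ occurs on a closed manifold for every finitely generated $\Delta\subset O(n-3)$. So the holonomy group of a closed manifold need not be closed.

\begin{theo}\label{simply}
The conformal holonomy groups of closed simply connected $n$-manifolds are exactly:
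\begin{itemize}
\item[-] the trivial group, and $SO_0(k,1)$ for $4\leq k\leq n+1$;
\item[-] the Berger groups of degree $n+1\geq5$;
\item[-] $SO_0(k,1)\times K$, with $K$ of degree $n+1-k\geq5$, for those $k\geq4$ for which there is a closed simply connected Einstein $k$-manifold of negative scalar curvature;
\item[-] the groups $H^0$ of Theorem \ref{closed}(iii) with $d=0$.
\end{itemize}
\end{theo}

\begin{rem}
The condition on $K_i$ in (iii) holds for $SU(r)$, $Sp(r)$, $G_2$ and $Spin(7)$ \cite{Joy}. For $SO(m)$ it is a classical existence problem, which we do not solve. The condition on $k$ in Theorem \ref{simply} holds for all even $k$, by the Aubin--Yau theorem applied to projective hypersurfaces; we do not discuss odd $k$. Nor do we classify the holonomy groups of closed conformally flat manifolds.

Passing to finite index cannot be avoided in Theorem \ref{closed}. For $n=4$ and $H^0=Sp(1)\ltimes\R^4$, condition (iii) allows $H/H^0$ to be any finite subgroup of $SO(3)$. But a closed example is Ricci-flat by Proposition \ref{global}, and so is the quotient of a K3 surface by a group of order at most four \cite{Hit}.
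\end{rem}

Section 2 reduces Theorem \ref{full} to the construction of sufficiently symmetric examples. Section 3 rederives the local list, in the global form that we need. The examples are built in Sections 4 and 5. Sections 6 and 7 treat closed manifolds, and Section 8 gives a counterexample to the analogue of Theorem \ref{full} in signature $(5,5)$.

\section{Tractor Connection: Theory}

\subsection{Conventions}

A metric $g$ in the conformal class splits the Tractor bundle as $\T=\R Y\oplus TM\oplus\R X$, where $X$ and $Y$ are null, orthogonal to $TM$, and $\langle X,Y\rangle=1$. With $\Ric=(n-2)\Sch+(\operatorname{tr}\Sch)g$, the connection is
\begin{equation}\label{conn}
\tn_\xi X=\xi,\qquad \tn_\xi\eta=\nabla_\xi\eta-g(\xi,\eta)Y-\Sch(\xi,\eta)X,\qquad \tn_\xi Y=\Sch\xi .
\end{equation}
Our $\Sch$ has the opposite sign to that of \cite{Arm}. Replacing $g$ by $\sigma^{-2}g$ replaces $X$ by $X/\sigma$. The curvature $\Omega$ annihilates $X$. The map $I\mapsto\sigma=\langle X,I\rangle$ is a bijection from parallel Tractors to solutions of
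\begin{equation}\label{ae}
(\nabla d\sigma+\sigma\Sch)_0=0,
\end{equation}
where the subscript denotes the trace-free part. We call $\sigma$ the \emph{scale} of $I$. Where $\sigma\neq0$, equation (\ref{ae}) says that $\sigma^{-2}g$ is Einstein. For all this see \cite{BEG}.

We use standard Riemannian results from \cite{Bes} freely. In particular Einstein metrics are analytic, and the restricted holonomy of an analytic connection can be computed on any small ball.

Call an algebraic curvature tensor $R$ \emph{irreducible} if the endomorphisms $R(\xi,\eta)$ have no common non-trivial invariant subspace.

\begin{lemm}\label{jacobi}
If $v\neq0$ and the Jacobi operator $R(\cdot,v)v$ is invertible on $v^\perp$, then $R$ is irreducible.
\end{lemm}
\begin{proof}
The $R(\xi,\eta)$ generate a group of isometries whose orbit through $v$ is open in the sphere. This group is therefore transitive on the sphere.
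\end{proof}

We shall apply this to metrics $ds^2+\sum a_i(s)^2g_i$, where the $g_i$ are fixed metrics on complementary distributions. There the Jacobi operator of $\partial_s$ is $-a_i''/a_i$ on the $i$-th distribution.

\subsection{Coverings and models}

Let $\widehat M$ be a conformal manifold with connected holonomy group $H^0$, and let $\mathcal P$ be a holonomy bundle inside the $G$-bundle of Tractor frames. A conformal automorphism $a$ maps $\mathcal P$ to another holonomy bundle with the same structure group. So $a\mathcal P=\mathcal Pb$, with $b$ normalising $H^0$. Setting $\rho(a)=bH^0$ defines a homomorphism
\[
\rho:\operatorname{Aut}(\widehat M)\to Q(H^0).
\]
The next lemma is standard; compare its use for Lorentzian metrics in \cite{BLL}.

\begin{lemm}\label{quot}
If $\Gamma\subset\operatorname{Aut}(\widehat M)$ acts freely and properly discontinuously, then $\widehat M/\Gamma$ has holonomy group $H$ with $H/H^0=\rho(\Gamma)$.
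\end{lemm}
\begin{proof}
The image of $\mathcal P$ is a holonomy bundle of the quotient. An element $b\in G$ preserves it exactly when $\mathcal Pb=\gamma\mathcal P$ for some $\gamma\in\Gamma$.
\end{proof}

Freeness and properness can be dispensed with, by the familiar device of thickening a graph.

\begin{lemm}\label{handle}
Let $a_1,a_2,\dots$ be countably many diffeomorphisms of a manifold $\widehat M$ of dimension $e\geq3$, and let $\Gamma$ be the free group on these symbols. There is a manifold $B$, homotopy equivalent to a graph, with $\pi_1B=\Gamma$ and with a $\Gamma$-equivariant local diffeomorphism $\widetilde B\to\widehat M$.
\end{lemm}
\begin{proof}
Take an open coordinate half-ball $D\subset\widehat M$, and disjoint discs with centres $p_j,q_j$ on its curved face. Choose an immersed arc that starts by leaving $D$ transversally at $p_j$, and ends by entering $a_jD$ transversally at $a_jq_j$. Thicken it to an immersion of $[0,1]\times\R^{e-1}$ whose ends map diffeomorphically onto small discs about $p_j$ in $\partial D$ and about $a_jq_j$ in $a_j\partial D$.

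Attach these handles abstractly to $D$, using $a_j^{-1}$ at the second end, and call the result $B$. Its universal cover consists of copies of $D$ and of the handles, indexed by $\gamma\in\Gamma$. Map each copy to $\widehat M$ by the given immersion followed by $\gamma$.
\end{proof}

\begin{defi}
A \emph{model} for $H$ is an analytic conformal manifold with holonomy group $H^0$ for which the image of $\rho$ contains $H/H^0$.
\end{defi}

\begin{prop}\label{model}
If $H/H^0$ is countable and $H$ has a model, then $H$ is a conformal holonomy group.
\end{prop}
\begin{proof}
Lift the elements of $H/H^0$ to automorphisms $a_j$, apply Lemma \ref{handle}, and pull the conformal structure back to $\widetilde B$. By analyticity the pull-back of $\mathcal P$ is still a holonomy bundle. Now apply Lemma \ref{quot}.
\end{proof}

\section{Decomposition and Restricted Holonomy}

The results of this section are in substance those of \cite{Arm,Lei1,AL,Gov}. We include proofs because the behaviour at the singular sets matters later.

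\subsection{Definite subbundles}

Let $E\subset\T$ be a parallel positive definite subbundle of rank $a+1\geq1$. Put $L=E^\perp$, write $X=X_E+X_L$, and let $Z=\{X_E=0\}$. At a point of $Z$ we have $E\subset X^\perp=TM\oplus\R X$, so $\xi\mapsto\tn_\xi X_E$ maps onto $E$. Thus $Z$ is empty or a submanifold of codimension $a+1$.

\begin{lemm}\label{split}
On $M\setminus Z$, the metric $g$ for which $|X_E|=1$ is locally a product $g_++g_-$, in dimensions $a$ and $b=n-a$, with
\begin{equation}\label{special}
\Ric_+=(a-1)g_+,\qquad \Ric_-=-(b-1)g_-.
\end{equation}
With $T_\pm$ the tangent spaces of the factors, $E=\R X_E\oplus T_+$ and $L=\R X_L\oplus T_-$, and
\begin{equation}\label{cone}
\begin{aligned}
\tn_\xi X_E&=\xi_+,&\tn_\xi\eta_+&=\nabla_\xi\eta_+-g(\xi,\eta_+)X_E,\\
\tn_\xi X_L&=\xi_-,&\tn_\xi\eta_-&=\nabla_\xi\eta_-+g(\xi,\eta_-)X_L.
\end{aligned}
\end{equation}
Conversely, the Tractor bundle of any product satisfying (\ref{special}) splits in this way.
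\end{lemm}
\begin{proof}
As $X_E$ and $X_L$ have constant length, they are orthogonal to every $\tn_\xi X$. So they span $TM^\perp$, and $Y=\frac12(X_E-X_L)$. By (\ref{conn}), the complementary subbundles $T_+=E\cap TM$ and $T_-=L\cap TM$ are $\nabla$-parallel, and $\Sch=\frac12(g_+-g_-)$. The last equation is equivalent to (\ref{special}). For any such product, putting $X_E=\frac12X+Y$ and $X_L=\frac12X-Y$ turns (\ref{conn}) into (\ref{cone}).
\end{proof}

Equations (\ref{cone}) are the Levi-Civita connections of the Ricci-flat cones $\pm dr^2+r^2g_\pm$ along $r=1$. So the conformal holonomy of a product (\ref{special}) is the product of the holonomies of the two cones. The curvatures of $E$ and $L$ are the Weyl tensors of $g_\pm$, and vanish for a factor of dimension at most three.

\begin{lemm}\label{sing}
If $E$ has rank at least two and is not flat, then $Z$ is empty.
\end{lemm}
\begin{proof}
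Suppose $z\in Z$. Fix a smooth metric $g_0$ in the class and put $\sigma=|X_E|$, so that $g=\sigma^{-2}g_0$. Near $z$ choose a vector field $\xi$ with $\tn_\xi X_E=-X_E$ and $|\xi|_{g_0}\leq C\sigma$. Along its flow $\sigma$ decays as $e^{-t}$, so flow lines starting close to $z$ stay close to $z$ for all positive time.

Since $\tn_\xi(X_E/\sigma)=0$, these lines are tangent to $T_-$. Hence $|\Omega^E|_g=\sigma^2|\Omega^E|_{g_0}$ is constant along them. It also tends to zero, so $E$ is flat near $z$. As $M\setminus Z$ is connected and $g$ is analytic, $E$ is flat.
\end{proof}

\subsection{Null lines}\label{null}

Now let $\mathcal L\subset\T$ be a parallel null line. In Lorentzian signature, $X\perp\mathcal L$ only where $X\in\mathcal L$. Such points are isolated, since there the derivative of $X$ modulo $\mathcal L$ is injective. For $I\in\mathcal L$ we have $\langle\Omega I,X\rangle=0$, so $\mathcal L$ is flat. On the universal cover it is therefore spanned by a parallel Tractor $I$, whose scale $\sigma\geq0$ has isolated zeros.

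Away from these, choose the metric for which $\sigma=1$. Then $I=Y$ and $\Sch=0$, so the metric is Ricci-flat. The stabiliser of $I$ in $G$ is the Euclidean group of the affine space
\[
\{v:\langle v,I\rangle=1\}/\R I=X+TM,
\]
and the stabiliser of $\R I$ is its similarity group. By (\ref{conn}), the induced connection is $X+\eta\mapsto\xi+\nabla_\xi\eta$. Thus the conformal holonomy of a Ricci-flat metric is its affine holonomy, which is multiplicative under Riemannian products. Fixed points correspond to \emph{Euler fields}, meaning vector fields with $\nabla\eta=\mathrm{Id}$.

\begin{lemm}\label{affine}
A simply connected Ricci-flat $m$-manifold with non-trivial irreducible holonomy has a Berger group $K$ as Riemannian holonomy. If it has no Euler field, its affine holonomy is $K\ltimes\R^m$. Otherwise its affine holonomy is $K$, and $m\geq5$. There is no Euler field if the curvature is irreducible at some point.
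\end{lemm}
\begin{proof}
The first claim is Berger's theorem. The translations in the affine holonomy algebra form a $K$-submodule of $\R^m$. If this is zero, the algebra is semisimple and fixes a point. An Euler field $\eta$ makes the metric locally a cone where $\eta\neq0$, and four-dimensional Ricci-flat cones are flat. Finally $R(\cdot,\cdot)\eta=0$. If $R$ has trivial common kernel at one point, it does so nearby, and $\eta$ would vanish on an open set.
\end{proof}

\begin{prop}\label{restricted}
Every restricted conformal holonomy group is admissible.
\end{prop}
\begin{proof}
Take $M$ simply connected. Suppose $H^0$ preserves a null line. Deleting the zeros of $\sigma$ does not change the holonomy. The local de Rham decomposition and Lemma \ref{affine} then show that $H^0$ is elliptic or parabolic.

Otherwise all invariant subspaces are non-degenerate. So $\T=L_0\oplus E\oplus F$, with $L_0$ irreducible of signature $(k,1)$, $F$ trivial, and $E$ without fixed vectors. By \cite{DO}, $H^0$ acts on $L_0$ as $SO_0(k,1)$. If $k\leq3$, Lemma \ref{split} applied to $L_0^\perp$ shows that $L_0$ is flat, so $k=0$.

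If $E\neq0$, Lemmas \ref{split} and \ref{sing} give an analytic local product metric on all of $M$. So $H^0$ is the product of $SO_0(k,1)$ with the holonomy of a Ricci-flat cone. The de Rham factors of that cone inherit Euler fields, and hence have Berger groups of degree at least five as their holonomy.
\end{proof}

Since $\pi_1M$ is countable, this proves necessity in Theorem \ref{full}.

\section{Einstein Spaces: Metric Cones}

Here we realise all groups $H$ for which $H^0$ is elliptic or hyperbolic. For a Berger group, let $Q(K)$ be its normaliser in $O(m)$ divided by $K$. This is
\begin{itemize}
\item[-] $\Z_2$ for $SO(m)$ and $G_2$, detected by orientation;
\item[-] $O(2)$ for $SU(r)$, acting on the real and imaginary parts of the complex volume form;
\item[-] $SO(3)$ for $Sp(r)$, acting on the K\"ahler forms;
\item[-] trivial for $Spin(7)$.
\end{itemize}
As in Section 2, the isometries of a manifold with Riemannian holonomy $K$ map to $Q(K)$. We shall use Gallot's theorem \cite{Gal}: the cone over a complete Riemannian manifold is flat or has irreducible restricted holonomy. The manifolds in the next lemma are classical \cite{Bar,BG,Bry}.

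\begin{lemm}\label{links}
For each Berger group $K$ of degree $m\geq5$ there is a closed simply connected Einstein manifold $N_K$ whose cone is Ricci-flat with holonomy $K$. It has a compact group $A_K$ of isometries that maps onto $Q(K)$, with finite kernel acting freely.
\end{lemm}
\begin{proof}
None of the manifolds below is a sphere, so their cones are irreducible.

For $SO(m)$ take $S^2\times S^{m-3}$ with $\Ric=(m-2)g$, and a reflection. Its curvature operator has eigenvalues $m-2$, $\frac{m-2}{m-4}$ and $0$, none equal to $1$. So the holonomy of the cone contains $SO(m-1)$, and is $SO(m)$.

For $SU(r)$ take the cone $\{\sum z_j^2=0\}\subset\C^{r+1}\setminus\{0\}$, with its Ricci-flat K\"ahler potential $|z|^{2(r-1)/r}$. The link is $SO(r+1)/SO(r-1)$. Let $A_K$ be generated by conjugation and the unit scalars, which act on the volume form with weight $r-1$. We must exclude holonomy $Sp(r/2)$ for even $r\geq4$. The isotropy group $SO(r-1)$ normalises the holonomy and acts on the tangent space as $\C\oplus\C^{r-1}$. It would therefore preserve the quaternionic line containing the first summand. But it preserves no real plane in $\C^{r-1}$.

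For $Sp(r)$ take the homogeneous 3-Sasakian manifold $SU(r+1)/S(U(r-1)\times U(1))$. Its Reeb fields generate an action of $Sp(1)$ rotating the K\"ahler forms; let $A_K$ be the image. The element $-1$ commutes with a transitive group, so it acts freely or trivially.

For $G_2$ take the nearly K\"ahler $\C P^3$, with the orientation reversing antipodal map of the twistor fibres. For $Spin(7)$ take the isotropy irreducible space $SO(5)/SO(3)$ \cite{Bry}.
\end{proof}

\begin{lemm}\label{negative}
Let $\Ric=-(k-1)g$ on a $k$-manifold. If the Weyl tensor satisfies the hypothesis of Lemma \ref{jacobi} somewhere, the Lorentzian cone has restricted holonomy $SO_0(k,1)$.
\end{lemm}
\begin{proof}
The hypothesis holds on an open set. There the only non-trivial subspaces of $L$ preserved by the curvature are $\R X_L$ and $T_-$. By (\ref{cone}) neither is parallel. So the holonomy is irreducible, and \cite{DO} applies.
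\end{proof}

This applies for $k\geq4$ to $P^k=\Hy^2\times\Hy^{k-2}$, with the factors scaled so that $\Ric=-(k-1)g$. Indeed its curvature operator has eigenvalues $-(k-1)$, $-\frac{k-1}{k-3}$ and $0$, none equal to $-1$.

\begin{prop}\label{einmodel}
If $H^0\neq SO_0(n+1,1)$ is elliptic or hyperbolic, there is an analytic conformal manifold with holonomy $H^0$ for which $\rho$ is onto.
\end{prop}
\begin{proof}
An element of the normaliser permutes the isotypic components of $\R^{n+1,1}$. So the normaliser is generated by those of the separate factors, by permutations of equal factors $K_i$, and by the elements of $G$ that act only on the fixed subspace.

Let $C_i$ be the cone over $N_{K_i}$, without its vertex. For $H^0$ trivial use $S^n$. For the other elliptic groups, let $N_+$ be the link of $C_1\times\dots\times C_s$, and use $N_+\times\Hy^l$ with $l=n+1-\sum m_i$. For hyperbolic groups with $k<n$, let $N_+$ be the link of $C_1\times\dots\times C_s\times\R^d$ with $d=n+1-k-\sum m_i$, and use $N_+\times P^k$. By Lemma \ref{split} these have holonomy $H^0$. All the listed generators are induced by isometries, using Lemma \ref{links} and a reflection of $P^k$.

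There remains $H^0=SO_0(n,1)$. Here $Q(H^0)=\Z_2^2$ records the orientation and the sign of the parallel Tractor. We continue a Kasner-type Einstein metric across its conformal infinity. Put $e=n-1\geq3$ and $(q_1,\dots,q_e)=(q,-q,0,\dots,0)$, where $2q^2=1-1/e$. On $(-1,1)\times\R^e$ let
\[
g_0=dx^2+\sum_i(1-x^e)^{2/e+2q_i}(1+x^e)^{2/e-2q_i}dy_i^2 .
\]
For $x=\exp(-r)>0$ we have $x^{-2}g_0=dr^2+\sum a_i^2dy_i^2$, with $a_i$ proportional to $(\sinh er)^{1/e}(\tanh\frac{er}2)^{q_i}$. With $v=\sinh er$, this gives $va_i'/a_i=\cosh er+eq_i$. Hence
\[
(va_i'/a_i)'=ev,\qquad \sum a_i''/a_i=e,
\]
which are the Einstein equations with constant $-e$. As $r\to0$, $r^2a_i''/a_i\to p_i(p_i-1)$ with $p_i=1/e+q_i$. This limit is non-zero because $e\neq2$, so Lemma \ref{negative} applies.

The map $x\mapsto-x$, combined with $y_1\leftrightarrow y_2$ when $e$ is odd, is an isometry of $g_0$. So $\sigma=x$ solves (\ref{ae}) everywhere, and the holonomy is $SO_0(n,1)$. This isometry reverses the parallel Tractor, while $y_3\mapsto-y_3$ fixes it and reverses orientation.
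\end{proof}

\begin{prop}\label{generic}
Every $n$-manifold $M$ has a conformal structure with $H^0=SO_0(n+1,1)$. Then $H=H^0$ if $M$ is orientable, and $H=G$ otherwise.
\end{prop}
\begin{proof}
Take a non-flat structure on $S^n$ that is standard outside a compact subset of a round ball $D$. In the standard trivialisation outside $D$, its holonomy algebra contains some $A\neq0$. Give $M$ a structure that is flat on a ball, and insert copies of $D$ as disjoint balls $b_iD$ inside it, for $1\leq i\leq\dim G$. The holonomy algebra then contains every $\mathrm{Ad}(b_i)A$.

Each $b_i$ may vary in an open subset of $SO_0(n+1,1)$. By analyticity the vectors $\mathrm{Ad}(b)A$, with $b$ in such a subset, span an ideal, hence all of $\mathfrak{so}(n+1,1)$. So the $\mathrm{Ad}(b_i)A$ can be chosen to be a basis. The last claim holds as $\det\T\cong\det TM$.
\end{proof}

\section{Ricci-Flat Spaces}

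The normaliser of a parabolic group contains dilations. We therefore need Ricci-flat metrics that have many homotheties without being cones. A homothety of a manifold with holonomy $K$ determines an element of $\R_+\times Q(K)$, whose first component is its ratio.

\begin{prop}\label{rf}
Let $K$ be a Berger group and $\Delta\subset\R_+\times Q(K)$ a countable subgroup. There is a simply connected Ricci-flat manifold with holonomy $K$ and no Euler field, on which every element of $\Delta$ is induced by a homothety.
\end{prop}

\subsection{Explicit metrics}

For $K\neq Sp(r)$, known metrics realise all of $\R_+\times Q(K)$ at once. They are due to Kasner, to Calabi, and to Gibbons, L\"u, Pope and Stelle \cite{GLPS}. Each lives on a contractible manifold and has the form $ds^2+\sum s^{2p_i}g_i$ with all $p_i\neq0,1$. By Lemmas \ref{jacobi} and \ref{affine}, each is irreducible and has no Euler field. It remains to identify the holonomy and the homotheties.

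\medskip\noindent\emph{The case $SO(m)$.} Take $ds^2+\sum_{i=1}^{m-1}s^{2p_i}dx_i^2$, with $p_1=-\frac{m-3}{m-1}$ and the other $p_i=\frac2{m-1}$. It is Ricci-flat, as $\sum p_i=\sum p_i^2=1$. The curvature operator is diagonal, with non-zero entries $p_i(1-p_i)s^{-2}$ and $-p_ip_js^{-2}$, so the holonomy is $SO(m)$. Use the homotheties $(s,x_i)\mapsto(\lambda s,\pm\lambda^{1-p_i}x_i)$.

\medskip\noindent\emph{The case $SU(r)$.} On the domain $\tau=|z|^2+\operatorname{Re}w>0$ in $\C^{r-1}\times\C$, take the K\"ahler potential $F=\tau^{(r+1)/r}$. The metric is $F'|dz|^2+F''|\partial\tau|^2$, and $(F')^{r-1}F''$ is constant. So the holonomy lies in $SU(r)$. The exponents $p_i$ are $\frac1{r+1}$ and $\frac{1-r}{r+1}$. Use conjugation and the maps $(z,w)\mapsto(cAz,c^2w)$, with $c>0$ and $A\in U(r-1)$. The isotropy argument of Lemma \ref{links}, at $z=0$, excludes $Sp(r/2)$.

\medskip\noindent\emph{The cases $G_2$ and $Spin(7)$.} Let $(\epsilon_1,\epsilon_2,\epsilon_3)$ be $(1,1,0)$ or $(1,1,1)$, and let $q=\sum\epsilon_i$. Let $\omega_i$ be the standard self-dual forms on $\R^4$, so that $\omega_i\wedge\omega_j=2\delta_{ij}\mathrm{vol}$. For $(t,x,y)\in\R_+\times\R^4\times\R^3$ put $\eta_i=dy_i-\frac12\epsilon_i\,x\lrcorner\,\omega_i$ and
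\[
g=t^{2q}dt^2+t^q|dx|^2+\sum t^{-2\epsilon_i}\eta_i^2 .
\]
This is the metric of the Cayley form
\[
dt\wedge\eta_1\wedge\eta_2\wedge\eta_3+t^{2q}\mathrm{vol}-\sum_{(ijk)\text{ cyclic}}\omega_i\wedge\big(t^{2q-\epsilon_i}dt\wedge\eta_i+t^{\epsilon_i}\eta_j\wedge\eta_k\big).
\]
Since $d\eta_i=-\epsilon_i\omega_i$, the form is closed, and the holonomy lies in $Spin(7)$. For $q=2$ we discard the flat factor $y_3$, leaving a seven-manifold with holonomy in $G_2$. The exponents are then $-\frac1{q+1}$ and $\frac q{2q+2}$, and $(t,x,y)\mapsto(ct,c^{(q+2)/2}x,c^{q+2}y)$ is a homothety of ratio $c^{q+1}$.

For $q=2$, irreducibility gives holonomy $G_2$. A rotation of $\R^4$ fixing $\omega_1$ and reversing $\omega_2$, combined with $y_2\mapsto-y_2$, is an orientation reversing isometry.

For $q=3$, the group $SO(4)$ acts isometrically. At $x=y=0$ its isotropy representation is $\R\oplus\R^3\oplus\R^4$. This commutes with no complex structure, which excludes $SU(4)$. For holonomy $Sp(2)$, the quaternionic line through $v=\partial_s$ would be invariant, hence equal to $\R\oplus\R^3$. On a hyper-K\"ahler manifold the Bianchi identity makes the sectional curvatures of the three planes $v\wedge J_\alpha v$ sum to zero. Here they would be equal and non-zero. So the holonomy is $Spin(7)$.

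\subsection{The hyper-K\"ahler case}

For $K=Sp(r)$ the manifold will depend on $\Delta$. Let $\Delta\subset\R_+\times SO(3)$ act linearly on $\R^3$. Apply Lemma \ref{handle} to its elements, with $D=\{|x|<1,\ x^3>0\}$. We obtain $B$, its fundamental group $\Gamma$, and an equivariant local diffeomorphism $x:\widetilde B\to\R^3$. The charts of $B$ differ by similarities, so harmonic functions on $B$ are well defined.

\begin{lemm}
There is a positive harmonic function $V$ on $B$ with a non-degenerate critical point.
\end{lemm}
\begin{proof}
Let $\psi(z)=(e^{-z}-\frac12)^2$ and $h=\operatorname{Re}\big(\psi(x^3+ix^1)+\psi(x^3+ix^2)\big)$. Then $h$ is harmonic, $|h|\leq5$ for $x^3\geq0$, and $(0,0,\log2)$ is a non-degenerate critical point.

Let $V_\varepsilon$ be the supremum of all subharmonic functions $v\leq5$ on $B$ whose upper limits on the flat face of $D$ are at most $h(x/\varepsilon)$. By Perron's method, $V_\varepsilon$ is harmonic and $|V_\varepsilon|\leq5$. Local barriers show that it takes these boundary values on the open flat face.

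The difference $V_\varepsilon-h(x/\varepsilon)$ therefore extends by odd reflection to a harmonic function on the unit ball, bounded by $10$ and vanishing at $0$. By interior estimates, $V_\varepsilon(\varepsilon x)\to h(x)$ in $C^2$ on compact subsets of the half-space as $\varepsilon\to0$. Take $V=V_\varepsilon+6$ with $\varepsilon$ small.
\end{proof}

We insert $V$ into the generalised Gibbons--Hawking ansatz \cite{PePo}. For $b\in\widetilde B$, let $\delta(b)$ be the supremum of the radii of those balls about $x(b)$ that lift to $\widetilde B$ at $b$. Put
\[
U=\Big\{(b,z_1,\dots,z_r)\in\widetilde B\times(\R^3)^r:\ \sum z_i=0,\ |z_i|<\delta(b)\Big\}.
\]
This manifold retracts onto $\widetilde B$, so it is contractible. The group $\Gamma$ acts on it, and the maps $x_i=x(b)+z_i$ are local coordinates.

Choose $u_1,\dots,u_{2r-1}\in\R^r$, each with positive entries summing to one, such that any $r$ of them are independent. Let $\pi_a:U\to\widetilde B$ send $(b,z)$ to the point of the lifted ball lying over $\sum_iu_{ai}x_i$. These maps are equivariant. Choose a one-form $\theta$ on $\widetilde B$ with $d\theta=*dV$. On $U\times\R^r$ define
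\[
\Phi=\sum_a(V\circ\pi_a)\,u_au_a^T,\qquad \eta_i=dy_i+\sum_au_{ai}\pi_a^*\theta,
\]
\[
g=\sum_{i,j}\Phi_{ij}\,dx_i\cdot dx_j+(\Phi^{-1})_{ij}\,\eta_i\eta_j .
\]
For cyclic $(\alpha\beta\gamma)$, consider the forms
\begin{align*}
\omega_\alpha&=\sum_idx_i^\alpha\wedge\eta_i+\sum_{i,j}\Phi_{ij}\,dx_i^\beta\wedge dx_j^\gamma\\
&=\sum_idx_i^\alpha\wedge dy_i+\sum_a\pi_a^*\big(dx^\alpha\wedge\theta+V\,dx^\beta\wedge dx^\gamma\big).
\end{align*}
The first expression shows that they define an $Sp(r)$-structure with metric $g$. The second shows that they are closed. So $g$ is hyper-K\"ahler.

Let $\varphi\in\Gamma$ act on $\R^3$ by $\lambda A$. Then $\varphi^*(*dV)=\lambda*dV$, so $\varphi^*\theta=\lambda\theta+df$ for some function $f$. Lift $\varphi$ by $y_i\mapsto\lambda y_i-\sum_au_{ai}\,f\circ\pi_a$. The lift satisfies
\[
\varphi^*\eta_i=\lambda\eta_i,\qquad\varphi^*g=\lambda^2g,\qquad\varphi^*\omega_\alpha=\lambda^2\sum A_{\alpha\beta}\omega_\beta .
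\]
So every element of $\Delta$ is induced by a homothety. By Lemma \ref{affine}, the next lemma completes the proof of Proposition \ref{rf}.

\begin{lemm}
If $b$ is a non-degenerate critical point of $V$, the curvature of $g$ is irreducible at points over $(b,0)$.
\end{lemm}
\begin{proof}
At such a point $d\Phi=0$ and $d\eta_i=0$. So a vertical Killing field $\xi=\sum c_i\partial_{y_i}\neq0$ has $\nabla\xi=0$ there. Its Jacobi operator is then $-\frac12\operatorname{Hess}|\xi|^2$. As $|\xi|^2=c^T\Phi^{-1}c$, this is the quadratic form
\[
\frac12\Big(\sum_a(u_a\cdot w)^2u_au_a^T\Big)\otimes\operatorname{Hess}V,\qquad w=\Phi^{-1}c,
\]
in the variables $dx_i$. At most $r-1$ of the numbers $u_a\cdot w$ vanish, so the matrix in brackets is positive definite. Thus the Jacobi operator of every non-zero vertical vector has the vertical space as kernel, and the horizontal space as image.

Suppose that $T_1\oplus T_2$ is an orthogonal decomposition invariant under the curvature. The curvature tensor splits accordingly, so Jacobi operators preserve both summands. The vertical space, being the kernel of one of them, splits too. We may suppose that $T_1$ contains a non-zero vertical vector. It then contains the horizontal space, so $T_2$ is vertical. If $T_2\neq0$, it would also contain the horizontal space. Hence $T_2=0$.
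\end{proof}

\subsection{Proof of Theorem \ref{full}}

By Propositions \ref{model}, \ref{restricted}, \ref{einmodel} and \ref{generic}, it remains to find a model when $H^0$ is parabolic. Put $d=n-\sum m_i$.

As $H^0$ preserves exactly one null line, its normaliser consists of similarities of $\R^n$. Such a similarity preserves the translation subgroup of $H^0$, and the affine subspace on which the components in $\R^{m_i}$, $i>t$, vanish. Modulo $H^0$, it is therefore given by a ratio $\lambda$, a permutation of equal factors of $H^0$, elements $q_i\in Q(K_i)$, and a similarity of $\R^d$ of ratio $\lambda$.

For each $K$, let $\Delta_K$ be generated by the pairs $(\lambda,q_i)$ that arise from elements of $H$, with $i\leq t$ and $K_i=K$. This group is countable. Let $M_K$ be the manifold that Proposition \ref{rf} provides for it, and let $C_i$ be the cone over $N_{K_i}$. Then
\[
M_{K_1}\times\dots\times M_{K_t}\times C_{t+1}\times\dots\times C_s\times\R^d
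\]
is Ricci-flat with affine holonomy $H^0$. Each element of $H/H^0$ is induced by a permutation of equal factors, composed with homotheties of the factors having a common ratio. So this is a model for $H$. \qed

\section{Closed Manifolds}

\subsection{Parabolic holonomy}

A parallel null line gives Ricci-flat metrics only locally, up to a constant, and away from isolated points. On a closed manifold with parabolic holonomy, none of these qualifications is needed.

\begin{prop}\label{global}
If $M$ is closed and $H^0$ is parabolic, the conformal class contains a Ricci-flat metric.
\end{prop}

When the scale has no zeros, this follows from Gauduchon's work \cite{Gau}. To allow zeros and monodromy together, we replace his gauge by a harmonic function whose homogeneity is not prescribed in advance. We then apply the maximum principle to a gradient quantity of the kind used in \cite{Col}.

\begin{proof}
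Fix a metric $g_0$ on $M$, and let $I$ and $\sigma\geq0$ be as in Section \ref{null}, on $\widetilde M$. The zeros of $\sigma$ project to a finite set $Z\subset M$. Off these zeros, $g=\sigma^{-2}g_0$ is Ricci-flat. There is a character $\lambda:\pi_1M\to\R_+$ with $\gamma^*\sigma=\lambda_\gamma^{-1}\sigma$, so that $\gamma^*g=\lambda_\gamma^2g$. Since $H^0$ contains translations, it fixes no point of $\R^n$.

Suppose first that $\lambda$ is non-trivial.

\medskip\noindent\emph{Step 1: a harmonic function.} Let $\nu=\frac{n-2}2$, and let $\square=-\Delta_{g_0}+c$ be the conformal Laplacian, where $c=\frac{n-2}{4(n-1)}\mathrm{scal}(g_0)$. Then
\[
-\Delta_g(\sigma^\nu v)=\sigma^{\nu+2}\,\square v .
\]
Functions on $\widetilde M$ with $\gamma^*v=\lambda_\gamma^{-t}v$ are sections of an oriented real line bundle on $M$. On these, $\square$ has a real principal eigenvalue $\mu(t)$, continuous in $t$, with a positive eigenfunction $v_t$. We need three properties of $\mu$.

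First, $v_{-t}\square v_t-v_t\square v_{-t}$ is a divergence on $M$, so $\mu(t)=\mu(-t)$.

Second, $d\log v_t$ is a closed form on $M$ with periods $-t\log\lambda$, and
\[
\mu(t)\operatorname{Vol}(M)=\int_Mc-\int_M|d\log v_t|^2 .
\]
Harmonic forms minimise the $L^2$ norm in their class, so $\mu(t)\to-\infty$ as $t\to\infty$.

Third, $f=\sigma^\nu v_{-\nu}$ is a continuous function on $M$ vanishing exactly on $Z$, and $-\Delta_gf=\mu(-\nu)\sigma^2f$. At its maximum we find $\mu(-\nu)\geq0$. If equality holds then $f$ is constant, so $Z$ is empty.

Consequently $\mu(t)=0$ for some $t\geq\nu$, and $t>\nu$ if $Z\neq\emptyset$. Put $p=2+\nu+t$. Then $p\geq n$, with strict inequality if $Z\neq\emptyset$. The function $h=\sigma^\nu v_t$ is positive and $g$-harmonic off the zeros of $\sigma$, and $\gamma^*h=\lambda_\gamma^{2-p}h$.

\medskip\noindent\emph{Step 2: the maximum principle.} Let
\[
\phi=h^{-2/(p-2)},\qquad u=\frac{|d\phi|_g^2}{2\phi}.
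\]
Then $\gamma^*\phi=\lambda_\gamma^2\phi$. So $u$ descends to $M\setminus Z$, and it is not identically zero.

Near a zero of $\sigma$, the function $\phi$ is $\sigma^{-\beta}$ times a smooth positive function, where $\beta=\frac{n-2}{p-2}<1$. Also $|d\sigma|_{g_0}^2=O(\sigma)$, as $\sigma$ is smooth and non-negative. Hence $u=O(\sigma^{1-\beta})$ tends to zero at $Z$. It follows that $u$ attains a positive maximum on $M\setminus Z$.

Harmonicity of $h$ says that $\Delta_g\phi=pu$. Bochner's formula for $|d\phi|^2=2\phi u$ gives
\[
\phi\,\Delta_gu-(p-2)\,g(d\phi,du)=|(\nabla d\phi)_0|^2+\frac{p(p-n)}n\,u^2\ \geq\ 0 .
\]
By the strong maximum principle $u$ is constant. So $p=n$, $Z$ is empty, and $\nabla d\phi=ug$. Then $\operatorname{grad}\phi/u$ is an Euler field, and $H^0$ has a fixed point. This contradiction shows that $\lambda$ is trivial.

\medskip\noindent\emph{Step 3: there are no zeros.} Now $\sigma$ is defined on $M$, and we use Obata's integration argument. Choose $g_0$ of constant scalar curvature \cite{LP}. Its trace-free Schouten tensor $\Sch_0$ is divergence-free. Pairing (\ref{ae}) with it gives $\int\sigma|\Sch_0|^2=0$. So $\Sch=\kappa g_0$ with $\kappa$ constant, and $I'=Y-\kappa X$ is parallel.

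At a zero of $\sigma$, the Tractor $I$ is a multiple of $X$, so $\langle I',I\rangle\neq0$. Then $I'/\langle I',I\rangle$ is a fixed point of $H^0$. Hence $\sigma$ has no zeros.
\end{proof}

\subsection{Proof of Theorem \ref{closed}: necessity}

Conditions (i)--(iii) pass from a subgroup of finite index to $H$. So let $H$ be the holonomy group of a closed manifold $M$. Then $H/H^0$ is finitely generated, which settles the case $H^0=SO_0(k,1)$.

If $H^0$ is parabolic, Proposition \ref{global} gives a Ricci-flat metric. By the Cheeger--Gromoll theorem, a finite cover of $M$ is the product of a flat torus with closed, simply connected, irreducible Ricci-flat manifolds. A closed manifold has no Euler field, by the divergence theorem. The affine holonomy of a torus is its lattice. So (iii) holds by Lemma \ref{affine}.

In the remaining cases $H^0$ is elliptic or hyperbolic with $s\geq1$. The subspace $\bigoplus\R^{m_i}$ is invariant under the normaliser, so it defines a parallel bundle $E$ on $M$, which is not flat. By Lemmas \ref{split} and \ref{sing} and de Rham's theorem, $\widetilde M$ is a complete product $N_+\times N_-$ satisfying (\ref{special}). The factor $N_+$ is compact by Myers' theorem, and $s=1$ by Gallot's.

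Suppose $H^0$ is hyperbolic. Its fixed subspace defines a parallel positive definite subbundle $F\subset L$ on $M$. By (\ref{cone}), $X_L''=X_L$ along unit speed geodesics tangent to $T_-$. So $X_F''=X_F$ along them. These geodesics are complete and $|X_F|$ is bounded, so $X_F=0$ everywhere. But the zero set of $X_F$ has codimension $\operatorname{rank}F$. So $F=0$, and (i) holds. (For related results on cones over compact manifolds, see \cite{ACGL}.)

Suppose $H^0=K$ is elliptic. Then $L$ is flat and $N_-=\Hy^l$. So $\pi_1M$ is a cocompact lattice in $\operatorname{Isom}(N_+)\times O^+(l,1)$. The map $\rho$ from this product to $Q(H^0)=Q(K)\times O^+(l,1)$ is a homomorphism of compact groups on the first factor, and the identity on the second. It therefore takes cocompact lattices to cocompact lattices, and (ii) holds. \qed

\subsection{Proof of Theorem \ref{closed}: existence}

For (iii), take the product of the given Ricci-flat manifolds with $\R^d/\Z^d$.

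For (ii), Selberg's lemma gives a torsion-free subgroup of finite index, so suppose $H/H^0$ is torsion-free. Its preimage $\Gamma$ in $A_K\times O^+(l,1)$ is a cocompact lattice, acting properly and cocompactly on $N_K\times\Hy^l$. An element with a fixed point has finite order, so it lies in the kernel of $A_K\to Q(K)$. By Lemma \ref{links} it is trivial. Now Lemma \ref{quot} applies.

For (i), the case $k=n+1$ is Proposition \ref{generic}. Next suppose that $k<n$, or that $k=n$ and $H$ fixes the vector fixed by $H^0$. Let $N_+$ be $N_K$, $S^{n-k}$ or a point, as appropriate. Choose generators $(q_j,\epsilon_j)$ of $H/H^0$, at least two in number. Here $\epsilon_j\in O^+(k,1)/SO_0(k,1)$, and $q_j$ is induced by an isometry $a_j$ of $N_+$.

Take a three-dimensional handlebody with one handle for each $j$, orientation reversing exactly when $\epsilon_j\neq1$. Its boundary $\Sigma$ carries a hyperbolic metric, and $\pi_1\Sigma$ maps onto the free group on the handles. Let $\Sigma'$ be a closed orientable hyperbolic $(k-2)$-manifold. Then $\pi_1(\Sigma\times\Sigma')$ acts on $P^k$ by deck transformations, and on $N_+$ through the $a_j$. The action on $N_+\times P^k$ is free, proper and cocompact, and its image under $\rho$ is $H/H^0$.

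For $k=n$ this realises a subgroup of index at most two in any $H$. The remaining groups for odd $k=n$ are constructed at the end of the next section. \qed

\section{Addendum: Simply Connected Manifolds}

Necessity in Theorem \ref{simply} follows from Section 6.2. In the case $SO_0(k,1)\times K$, the factor $N_-$ is itself closed and simply connected. Conversely, given such an $N_-$, the manifold $N_K\times N_-$ has holonomy $K\times H'$. Here $H'$ is non-trivial, as $N_-$ is not hyperbolic space, so $H'=SO_0(k,1)$ by necessity.

All the other groups are realised by $S^n$, by the $N_K$, by Ricci-flat products or by Proposition \ref{generic}, except for $SO_0(k,1)$ with $4\leq k\leq n$. For these we use Leitner's collapsing sphere product \cite{Lei2,AL}. It requires a Poincar\'e--Einstein metric that is even at infinity.

\begin{lemm}
For each $k\geq4$ there is a compact simply connected $k$-manifold $\overline N$ with connected boundary, whose interior $N$ carries a metric $g$ satisfying the hypotheses of Lemma \ref{negative}. Near the boundary $x=0$ it has the form $x^2g=\psi\,dx^2+h_x$, where the function $\psi(x)$ and the metrics $h_x$ are smooth and even in $x$, and $\psi(0)=1$.
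\end{lemm}
\begin{proof}
In both cases below, $x=1/r$. For odd $k$, take the AdS--Schwarzschild metric on $\R^2\times S^{k-2}$,
\[
f^{-1}dr^2+f\,d\theta^2+r^2g_{S^{k-2}},\qquad f=r^2+1-2r^{3-k},\qquad r\geq1,
\]
where $\theta$ has period $4\pi/f'(1)$.

For $k=2j+2$ we select a metric from the family of Page and Pope \cite{PaPo}. Let $h$ be the Fubini--Study metric on $\C P^j$ with $\Ric=\kappa h$, $\kappa>0$. Let $\eta$ be a multiple of a connection form on a circle bundle, with $d\eta$ the K\"ahler form. The metric
\[
f^{-1}dr^2+4f\eta^2+(r^2-1)h
\]
is Einstein with constant $1-k$ when
\begin{equation}\label{ode}
\big(r^{-1}(r^2-1)^jf\big)'=r^{-2}(r^2-1)^j\big(\kappa+(2j+1)(r^2-1)\big).
\end{equation}
Let $F_i$ be the odd Laurent polynomial with $F_i'=r^{-2}(r^2-1)^i$. Differentiation shows that
\[
(2i+1)F_{i+1}+(2i+2)F_i=r^{-1}(r^2-1)^{i+1}.
\]
As $F_0(1)=-1$, it follows that $(-1)^{j+1}F_j(1)\geq1$. It also follows that
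\[
f=r^2-1+(\kappa-k)\,r(r^2-1)^{-j}F_j(r)
\]
is an even solution of (\ref{ode}). It vanishes at $r_0>1$ if we set
\[
\kappa=k-\frac{(r_0^2-1)^{j+1}}{r_0F_j(r_0)} .
\]
Provided $\kappa>0$, equation (\ref{ode}) makes $f$ positive for $r>r_0$. The metric closes smoothly at $r_0$, on a complex line bundle over $\C P^j$, if $\eta$ has period $2\pi/f'(r_0)$. Such a bundle exists when its degree
\[
p=\frac{(j+1)f'(r_0)}\kappa=\frac{j+1}{r_0}\Big(1+\frac{(2j+1)(r_0^2-1)}\kappa\Big)
\]
is an integer. As $r_0\to1$, we have $\kappa\to k$ and $p\to j+1$.

If $j$ is odd, then $F_j>0$ on $[1,\infty)$, and $\kappa\to-\infty$ as $r_0\to\infty$. Approaching the first zero of $\kappa$ gives $p\to\infty$. So the value $p=j+2$ is attained.

If $j$ is even, then $F_j$ has a first zero $r_*>1$. In fact $r_*>1+1/j$, because $F_j'<2$ on $[1,1+1/j]$. On $(1,r_*)$ we have $\kappa>k$. As $r_0\to r_*$, we have $\kappa\to\infty$ and $p\to(j+1)/r_*<j$. So the value $p=j$ is attained.

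For either parity of $k$, the radial Jacobi operator of the Weyl tensor is $1-f''/2$ on the circle direction. It is scalar on the base directions, and trace-free. Since $f$ is not a polynomial, this operator is invertible somewhere.
\end{proof}

Put $l=n-k$, and give $S^l\times N$ the product metric. Regard $x$ and $S^l$ as polar coordinates on a ball in $\R^{l+1}$. By evenness, $x^2(g_{S^l}+g)$ extends smoothly across $x=0$. This defines a conformal structure on the closed manifold $M=(S^l\times N)\cup\partial\overline N$.

For $l=0$, $M$ is the double of $\overline N$, and is simply connected by van Kampen's theorem. For $l\geq1$, the group $\pi_1(S^l\times N)$ maps onto $\pi_1M$, and $S^l$ bounds a ball. So $M$ is simply connected in all cases.

By Lemma \ref{split}, $S^l\times N$ has holonomy $SO_0(k,1)$ and $l+1$ orthonormal parallel Tractors. Their scales for $x^2(g_{S^l}+g)$ are the linear coordinates on $\R^{l+1}$, so they extend to $M$. Hence $M$ has holonomy $SO_0(k,1)$. This proves Theorem \ref{simply}.

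Finally let $k=n$ be odd, so that $M=S^2\times S^{n-2}$. One conformal involution exchanges the two halves and shifts $\theta$ by half a period. It reverses the parallel Tractor. Another combines $\theta\mapsto-\theta$ with the antipodal map of $S^{n-2}$. It fixes the parallel Tractor and reverses orientation. Together they generate a free action of $\Z_2^2$, which $\rho$ maps isomorphically onto $Q(H^0)$. The quotients by its subgroups complete the proof of Theorem \ref{closed}.

\section{Indefinite Signature}

One might expect that, in any signature, every countable extension of a restricted conformal holonomy group is a conformal holonomy group. This is false.

Let $U\subset\R^{6,6}$ be totally null, with basis $I,u_1,\dots,u_5$. Let $\mathfrak k\subset\Lambda^2(U/\R I)\cong\mathfrak{so}(5)$ be the irreducibly acting $\mathfrak{so}(3)$. Let $\mathfrak h$ be its preimage in the abelian algebra $\Lambda^2U\subset\mathfrak{so}(6,6)$, and put $H^0=\exp\mathfrak h$. Choose $b\in SO_0(6,6)$ with $bI=I$ and $bu_i=2u_i$. It normalises $H^0$.

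\begin{prop}
The group $H^0$ is a conformal holonomy group in signature $(5,5)$. The group generated by $H^0$ and $b$ is not.
\end{prop}
\begin{proof}
Non-zero elements of $\mathfrak k$ have rank four. So the wedge product $S^2\mathfrak k=\R\oplus\R^5\to\Lambda^4\R^5$ is non-zero, and its kernel is the trivial summand. Thus the algebraic curvature tensors in $S^2\mathfrak k$ are the multiples of $R_0=\sum\omega_\alpha\otimes\omega_\alpha$, where the $\omega_\alpha$ are an orthonormal basis of $\mathfrak k$.

For the metric $2\sum dx^idy^i+\sum(R_0)_{ikjl}x^kx^ldx^idx^j$, the forms $dx^i$ are parallel and span a totally null space. The curvature is a non-zero constant multiple of $R_0(dx)$, so the metric is Ricci-flat. The Tractors $I=Y$ and $u_i=x^iY+\operatorname{grad}x^i$ are parallel. At each point, the values of $\Omega$ span the copy of $\mathfrak k$ written in the basis $u_i-x^iI$. As $x$ varies, these copies span $\mathfrak h$. By the Ambrose--Singer theorem the holonomy is $H^0$.

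Now suppose that $M$ has holonomy generated by $H^0$ and $b$. On $\widetilde M$ there are parallel Tractors $I,u_i$, with scales $\sigma,\sigma_i$. On the dense set $\sigma\neq0$, use the Ricci-flat metric defined by $\sigma$, and put $x^i=\sigma_i/\sigma$. Then $u_i=x^iY+\operatorname{grad}x^i$, and the $dx^i$ are parallel and independent. As $\Omega$ takes values in $\mathfrak h$, the Riemann tensor is $cR_0(dx)$ for some function $c$. The second Bianchi identity gives $dc\wedge\omega_\alpha(dx)=0$, so $c$ is locally constant.

Choose a component $\mathcal C$ of $\{\sigma\neq0\}$ on which $c\neq0$. Up to a constant, the forms $\omega_\alpha(dx)$ on $\mathcal C$ are the components of $\Omega$ modulo $I\wedge U$. They therefore extend smoothly to $\widetilde M$.

Let $Z=\{X\in U\}$. As $U=U^\perp$, the map $[\sigma:\sigma_1:\dots:\sigma_5]$ is a submersion $\widetilde M\setminus Z\to\R P^5$. A non-zero constant two-form on $\R^5$ is unbounded near each point of the hyperplane at infinity, on either side. So $\mathcal C$ has no boundary points outside $Z$. Moreover the derivative of $(\sigma,\sigma_i)$ has rank five along $Z$, so $Z$ does not separate $\widetilde M$. Hence $\mathcal C=\widetilde M\setminus Z$.

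A deck transformation corresponding to $b$ is then an isometry of $\mathcal C$ that multiplies every $x^i$ by $2^{\pm1}$. It cannot preserve the curvature $cR_0(dx)$, a contradiction.
\end{proof}

\end{document}
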